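# Nonlinear stability of the quintom de Sitter line without symmetry, and a position-dependent asymptotic Hubble rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flat FLRW quintom model with potential $e^{-\lambda(\phi+\sigma)}$ has a line of de Sitter critical points. We study this line in the full Einstein–quintom equations, with no symmetry. We derive field equations that are regular at future infinity. We prove that every flat FLRW solution attracted by the line is nonlinearly stable, and we parametrize all solutions with a smooth future infinity by data given there. The limiting Hubble rate is a function of position. It can be any positive smooth function, and it is generically non-constant.

## I. INTRODUCTION

Supernova observations [2] show that the expansion of the universe is accelerating, and the dark energy held responsible is described by its equation of state $\omega$. A canonical scalar field stays on one side of $\omega=-1$ and a phantom field on the other. Quintom models contain one field of each kind and can cross this divide [3].

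The late-time behaviour of these models has mostly been studied for homogeneous fields. Mishra and Chakraborty [1] considered a power-law potential and the potential $v=e^{-\lambda(\phi+\sigma)}$. For the latter they found a family of non-hyperbolic critical points. They showed that the expanding ones attract in the transverse directions and that there is no flow on the center manifold. General exponential potentials, spatial curvature and integrability are treated in [4,5], kinetic couplings in [6], and linear perturbations in [7].

Without symmetry, future stability is known for a positive cosmological constant [8], for a canonical field at a non-degenerate positive minimum [9,10], and for a canonical field with an exponential potential [11]. In the first two cases the Lagrangian fixes the final curvature, and in the third the curvature tends to zero. These theorems do not cover the line of [1]. There the potential has no critical point, one field is a ghost, and the final Hubble rate is a neutral direction. We know of no earlier nonlinear stability theorem for this line without symmetry.

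In the present work we prove the following on closed spatial slices.

1. Solutions with a smooth future infinity form an open set. This set contains every flat FLRW solution attracted by the line, however far from the line it starts (Theorems 2 and 3).
2. These solutions are future geodesically complete, and each point $p$ of future infinity selects its own critical point, with Hubble rate $H_\infty(p)$ (Theorem 1).
3. They are parametrized by data at infinity, and $H_\infty$ is arbitrary (Theorem 4).
4. $H_\infty$ is non-constant on an open dense subset (Theorem 5).

The strategy of reducing global stability to a finite-time problem is Friedrich's [8]. The use of a fourth-order system for this purpose is due to Anderson [12], with a corrected well-posedness theory by Kamiński [13]. The expansion at infinity follows Fefferman and Graham [14], and weighted curvature tensors of the kind used below appear in [15]. What is new is a change of variables under which the quintom equations admit such a treatment, and the consequences listed above.

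Section II contains the basic equations and their regular form. The stability analysis and the data at infinity are in Section III. Section IV discusses the cosmological meaning of the results.

## II. BASIC EQUATIONS

We set $8\pi G=1$, use signature $(-+++)$, and take $v=e^{-\lambda(\phi+\sigma)}$ with $\lambda\ne0$. As in [1], there is no other matter. The physical metric $\tilde g$ and the fields obey

$$\tilde R_{ab}=\phi_a\phi_b-\sigma_a\sigma_b+v\tilde g_{ab},\qquad \tilde\Box\phi=\frac{\partial v}{\partial\phi},\qquad\tilde\Box\sigma=-\frac{\partial v}{\partial\sigma},\tag{1}$$

where $\phi_a=\partial_a\phi$. With $\chi=\lambda(\phi+\sigma)$ and $N=(\phi-\sigma)/2\lambda$, these become

$$\tilde R_{ab}=2\chi_{(a}N_{b)}+v\tilde g_{ab},\qquad\tilde\Box\chi=0,\qquad\tilde\Box N=-v,\qquad v=e^{-\chi}.\tag{2}$$

For a flat FLRW metric with scale factor $a(t)$ they read

$$(a^3\dot\chi)^{\cdot}=0,\qquad(a^3\dot N)^{\cdot}=(a^3H)^{\cdot}=a^3v,\qquad3H^2=\dot\chi\dot N+v.\tag{3}$$

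The expanding critical points form the line

$$(H,\dot\phi,\dot\sigma,v)=(H_c,\ \lambda H_c,\ -\lambda H_c,\ 3H_c^2),\qquad H_c>0.\tag{4}$$

This is the family of [1], with the Friedmann constraint imposed and the signs taken from (1).

### A. Conformal variables

Define

$$\tau=e^{\chi/4-N},\qquad\Omega=\frac{\tau e^{-\chi/2}}{\sqrt3},\qquad g=\Omega^2\tilde g.\tag{5}$$

A triple $(g,\chi,\tau)$ with $\tau>0$ determines $(\tilde g,\phi,\sigma)$. From now on $\nabla$, traces and inner products refer to $g$. We use the weighted operators and curvatures

$$\Delta=(\nabla^a+\chi^a)\nabla_a,\quad(\delta T)_{\dots}=(\nabla^a+\chi^a)T_{a\dots},\quad P=\tfrac12(\nabla^2\chi-\mathrm{Ric}),\quad\rho=\operatorname{tr}P+\tfrac12\Delta\chi,$$

where $\nabla^2$ is the Hessian.

For any function $F$ we have $\tilde\Box F=\frac13v\tau\,(\tau\Delta F-2\langle d\tau,dF\rangle)$. The scalar equations in (2) say that $\tilde\Box\chi=0$ and $\tilde\Box\ln\tau=v$, that is,

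$$\tau\Delta\chi=2\langle d\tau,d\chi\rangle,\qquad\tau\Delta\tau=3+3|d\tau|^2.\tag{6}$$

Put $\ell=N+\chi/4=\chi/2-\ln\tau$, so that $\tilde g=3e^{2\ell}g$ and

$$\widetilde{\mathrm{Ric}}=\mathrm{Ric}-2\nabla^2\ell+2\,d\ell^2-(\tilde\Box\ell)\,\tilde g.$$

Since $\tilde\Box\ell=-v$, the last term cancels the potential in (2). Also $d\ell^2-d\chi\,dN=(d\ln\tau)^2$. The Einstein equation therefore becomes $\nabla^2\tau=\tau P$. Set

$$Z=\nabla^2\tau-\tau P,\qquad z=\Delta\tau-\rho\tau,\qquad X=\rho\tau^2-3-3|d\tau|^2.\tag{7}$$

By the definition of $\rho$,

$$z=\operatorname{tr}Z-\tfrac12\big(\tau\Delta\chi-2\langle d\tau,d\chi\rangle\big).\tag{8}$$

Hence, **where $\tau>0$, equations (1) are equivalent to $Z=0$, $z=0$, $X=0$.**

### B. Equations that are regular at $\tau=0$

For a one-form $\xi$ and a symmetric tensor $T$, write $(\mathcal D\xi)_{ab}=\nabla_{(a}\xi_{b)}$ and

$$L\xi=\Delta\xi+2P(\xi),\qquad(LT)_{ab}=\Delta T_{ab}+2R_{acbd}T^{cd}+4P_{c(a}T_{b)}{}^c,$$

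with $R_{ab}=g^{cd}R_{acbd}$. These are the Hodge and Lichnerowicz wave operators plus the Lie derivative along $\nabla\chi$. In particular $L\,dF=d\Delta F$. For every pair $(g,\chi)$,

$$\delta\nabla^2F=d\Delta F-2P(dF),\qquad\delta P=\tfrac12d\rho,\tag{9}$$

$$(L\mathcal D\xi-\mathcal DL\xi)_{ab}=-2(\nabla_aP_{bc}+\nabla_bP_{ac}-\nabla_cP_{ab})\xi^c,\tag{10}$$

$$(\delta LT-L\delta T)_c=2T^{ab}(2\nabla_aP_{bc}-\nabla_cP_{ab}).\tag{11}$$

Equations (9) follow from the Ricci identity and the contracted Bianchi identity, in any dimension. For constant $\chi$, (10) is Lichnerowicz's commutation formula, obtained by inserting a Lie derivative of $g$ into the linearized Ricci tensor. Commuting the Lie derivative along $\nabla\chi$ with $\nabla$ adds the same expression with $\mathrm{Ric}$ replaced by $-\nabla^2\chi$, which gives (10) in general. Equation (11) is the formal adjoint of (10) for the measure $e^\chi d\mathrm{vol}_g$.

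Now define

$$Y=\tau\,d\rho+2\rho\,d\tau-6P(d\tau),$$

$$E=LP-\tfrac13\nabla^2\rho+\tfrac43\rho P-4P^2,\qquad J=\Delta\rho-6|P|^2+2\rho^2.$$

**Lemma 1.** *For every triple $(g,\chi,\tau)$,*

$$dX=\tau Y-6Z(d\tau),\qquad\delta Z=\tfrac12Y+dz,\qquad\delta Y=\tau J-6\langle P,Z\rangle+2\rho z,\tag{12}$$

$$LZ=\tfrac23\mathcal DY-\tau E-\tfrac13\rho Z+4P_{c(a}Z_{b)}{}^c+\nabla^2z-zP.\tag{13}$$

*Proof.* For (12), differentiate the definitions, use (9), and substitute $\nabla^2\tau=Z+\tau P$ and $\Delta\tau=\rho\tau+z$. For (13), equation (10) and the product rule give

$$L\nabla^2\tau=\nabla^2(\rho\tau+z)-4\tau^c\nabla_{(a}P_{b)c}+2\tau^c\nabla_cP,$$

$$L(\tau P)=\tau LP+2\tau^c\nabla_cP+(\rho\tau+z)P.$$

Their difference is

$$LZ=\tau\nabla^2\rho+2\tau_{(a}\rho_{b)}-4\tau^c\nabla_{(a}P_{b)c}+\rho Z-\tau LP+\nabla^2z-zP.$$

On the other hand,

$$\tfrac23\mathcal DY=\tfrac23\tau\nabla^2\rho+2\tau_{(a}\rho_{b)}-4\tau^c\nabla_{(a}P_{b)c}+\tfrac43\rho(Z+\tau P)-4P_{c(a}Z_{b)}{}^c-4\tau P^2.$$

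Subtraction gives (13). ∎

So every solution of (1) satisfies $E=0$ and $J=0$, and these two equations do not contain $\tau$. For constant $\chi$ they say that the Bach tensor and the $Q$-curvature of $g$ vanish.

## III. STABILITY OF CRITICAL POINTS AND DATA AT INFINITY

Let $\Sigma$ be a closed connected 3-manifold. Cauchy data on $\Sigma$ are always smooth and satisfy the Einstein constraints. They carry the $C^\infty$ topology.

A solution of (1) on $[0,1)\times\Sigma$, with time function $\eta\in[0,1)$, has a **regular future** if

- $(g,\chi,\tau)$ extends smoothly to $[0,1]\times\Sigma$;
- the extended $g$ is Lorentzian and all slices $\eta=\text{const}$ are spacelike;
- $\tau=0$ on $\mathscr I=\{1\}\times\Sigma$.

Let $\mathcal R$ be the set of Cauchy data induced at $\eta=0$ by such solutions. On $\mathscr I$, equations (6) give

$$|d\tau|^2=-1,\qquad\langle d\tau,d\chi\rangle=0.\tag{14}$$

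We put $\chi_0=\chi|_{\mathscr I}$ and

$$H_\infty=e^{-\chi_0/2}/\sqrt3.$$

### A. Late-time geometry

**Theorem 1.** *A solution with a regular future is future causally geodesically complete. Every future-inextendible causal curve ends at a point $p\in\mathscr I$, and along it*

$$\tilde R^{ab}{}_{cd}\to H_\infty(p)^2\,(\delta^a_c\delta^b_d-\delta^a_d\delta^b_c).$$

*If $\tilde n$ is the future unit normal of the slices, then $(\frac13\widetilde{\operatorname{div}}\,\tilde n,\ \tilde n\phi,\ \tilde n\sigma,\ v)$ tends to the critical point (4) with $H_c=H_\infty(p)$.*

*Proof.* Causal curves have bounded coordinate speed on the compact slab, so they have endpoints on $\mathscr I$. The conformal transformation law gives

$$\tilde R^{ab}{}_{cd}=-|d\Omega|^2(\delta^a_c\delta^b_d-\delta^a_d\delta^b_c)+O(\Omega),$$

and $-|d\Omega|^2=H_\infty^2$ on $\mathscr I$ by (14).

Write $\tilde n=\Omega n$, so that $n\tau=-1$ on $\mathscr I$. Then $\tilde n\chi\to0$, while

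$$\tilde nN=\Omega\left(\tfrac14n\chi-\frac{n\tau}{\tau}\right)\to H_\infty,\qquad\tfrac13\widetilde{\operatorname{div}}\,\tilde n=\tfrac13\Omega\operatorname{div}n-n\Omega\to H_\infty.$$

For completeness, let $u=1/\Omega$. Then $\tilde\nabla^2u=-u^2\nabla^2\Omega+u|d\Omega|^2\tilde g$. Near $\mathscr I$ the form $d\Omega$ is uniformly timelike, so $|\nabla^2\Omega(k,k)|\le C(k\Omega)^2$ for all causal $k$. Along an affinely parametrized causal $\tilde g$-geodesic we thus have $u'>0$ and $u''\le Cu'^2/u^2+Cu$. Hence

$$\frac{d(u'^2)}{du}\le2C\frac{u'^2}{u^2}+2Cu.$$

Since $u^{-2}$ is integrable at infinity, Gronwall's inequality gives $u'\le C_1u$. So $u$ cannot become infinite at finite affine parameter. ∎

### B. Homogeneous solutions

Take $\Sigma=\mathbb T^3$ and put

$$\Theta=\frac{6H-\lambda(\dot\phi+\dot\sigma)}{2\sqrt{3v}}.$$

On the line (4) we have $\Theta=1$.

**Theorem 2.** *A flat FLRW solution converges to a point of (4) if and only if $\Theta>-1$ initially. It then has a regular future. If $|\Theta|<1$, it also has a regular past.*

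*Proof.* We use the standard harmonic time $ds=dt/a^3$ and denote $d/ds$ by a prime. By (3), $\chi$ and $N-\ln a$ are affine in $s$. The function $U=a^{-3}e^{\chi/2}$ satisfies $(\ln U)''=-3/U^2$. It follows that, for a constant $k$,

$$U'^2=3+kU^2,\qquad U''=kU,\qquad U'=-\sqrt3\,\Theta.$$

The solution exists as long as $U>0$.

If $\Theta\le-1$, then $k\ge0$ and $U'\ge\sqrt3$ at all later times. So $\Theta\le-1$ persists, and the solution cannot converge to (4).

If $\Theta\ge1$, then $U'\le-\sqrt3$ persists. If $|\Theta|<1$, then $k<0$ and $U$ is a sinusoid. In both cases $U$ has a first future zero $s_*$, and this zero is simple.

Put $s=s_*-y^3$. Each of $U/y^3$, $ay$, $\tau/y$ and $\Omega/y$ is smooth and positive up to $y=0$. Therefore $g=\Omega^2(-a^6ds^2+a^2h_{\rm flat})$ is smooth and Lorentzian up to $y=0$. The future is regular, and Theorem 1 gives the convergence. Time reversal sends $\Theta$ to $-\Theta$, which gives the last claim. ∎

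### C. The reduced system

Fix a smooth reference pair $(\hat g,\hat\chi)$ and define

$$W^a=g^{bc}(\Gamma^a_{bc}-\hat\Gamma^a_{bc})-g^{ab}\partial_b(\chi-\hat\chi).$$

We introduce independent unknowns $Q$ and $r$, which will turn out to equal $P$ and $\rho$. The reduced system is

$$P+\tfrac12\mathcal DW=Q,\qquad\Delta\chi=2(r-\operatorname{tr}Q),\qquad\Delta\tau=r\tau,\tag{15}$$

$$\Delta r=6|Q|^2-2r^2,\qquad LQ=\tfrac13\nabla^2r-\tfrac43rQ+4Q^2.\tag{16}$$

Here $P$, $\Delta$ and $L$ are computed from $(g,\chi)$. In the first equation the Hessian of $\chi$ cancels, and the only second derivatives of the unknowns are $\frac14g^{cd}\partial_c\partial_dg_{ab}$. With $\Phi=(g,\chi,\tau,r)$, the system has the form

$$g^{ab}\partial_a\partial_b\Phi=\mathcal F_0(\Phi,\partial\Phi,Q),\qquad g^{ab}\partial_a\partial_bQ=\mathcal F_1(\Phi,\partial\Phi,\partial^2\Phi,Q,\partial Q),\tag{17}$$

with smooth right-hand sides.

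Adding $\partial\Phi$ to the unknowns turns (17) into an ordinary quasilinear wave system. We use the following known facts about (17); see [13, Prop. 3] and, for the underlying hyperbolic theory, [16].

- Smooth data on a closed spacelike slice have a unique smooth local solution.
- *Cauchy stability.* Suppose a solution exists on a compact slab with spacelike slices. Then nearby data and coefficients give solutions on the same slab, and these depend continuously on the data and coefficients in $C^\infty$.
- On such a slab, a linear homogeneous system of this form, with $g$ given, has only the zero solution for zero data.

Below, $x$ is a defining function of the initial slice. The symbol $\{\dots\}$ denotes an expression that is linear and homogeneous in the listed quantities, with smooth coefficients.

**Lemma 2.** *Consider a solution of (15)–(16) on a slab with spacelike slices, and let $B=\delta Q-\frac12dr$.*

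*(a) If $W,B=O(x^2)$, then $W=0$, $Q=P$, $r=\rho$, and $E$, $J$, $z$ vanish.*

*(b) If also $Z,Y=O(x^2)$ and $X=O(x)$, then $Z=0$ and $X=0$.*

*Proof.* (a) Put $S=Q-P=\frac12\mathcal DW$, so that $r-\rho=\operatorname{tr}S$. By (9),

$$B=\delta S-\tfrac12d\operatorname{tr}S=\tfrac14\Box W+\{W,\nabla W\}.$$

Apply $\delta$ to the equation for $Q$, using (9), (11) and $\delta Q=B+\frac12dr$. The left side becomes

$$LB+\tfrac12d\Delta r+4Q^{ab}\nabla_aQ_{bc}-d|Q|^2+\{\nabla S\}.$$

The right side becomes

$$\tfrac13d\Delta r+\left(-\tfrac23-\tfrac43+2\right)Q(dr)-\tfrac23r\,dr+4Q^{ab}\nabla_aQ_{bc}+\{B,S\}.$$

Hence $LB=-\frac16d(\Delta r-6|Q|^2+2r^2)+\{B,S,\nabla S\}$, and the first term vanishes by (16). So $(W,B)$ solves a linear homogeneous system of type (17) with zero data. It vanishes, and the other claims follow from (15)–(16).

(b) Lemma 1 now gives

$$LZ=\tfrac23\mathcal DY+\{Z\},\qquad\delta Z=\tfrac12Y,\qquad\delta Y=\{Z\}.$$

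The last relation implies $\delta\mathcal DY=\frac12\Box Y+\{Y,\nabla Y,Z,\nabla Z\}$. Applying $\delta$ to the first relation and using (11), we find

$$\left(\tfrac12-\tfrac13\right)\Box Y=\{Y,\nabla Y,Z,\nabla Z\}.$$

So $(Z,Y)$ solves a linear homogeneous wave system with zero data, and it vanishes. Then $dX=0$ by (12), and $X=0$. ∎

The next lemma turns approximate solutions into exact ones, either on an ordinary slice or at infinity.

**Lemma 3.** *Let $(\hat g,\hat\chi,\hat\tau)$ be a smooth triple, written near a closed spacelike slice in Gaussian form $\hat g=-dx^2+h_x$. The index $0$ refers to $x$. Suppose that $\hat Z=O(x^3)$, $\hat z=O(x^4)$, $\hat X=O(x)$, and that one of the following holds:*

*(i) $\hat E,\hat J=O(x)$;*

*(ii) $\hat\tau=x+O(x^2)$ and $\hat Z_{0i}=O(x^4)$.*

*Solve (15)–(16) with reference pair $(\hat g,\hat\chi)$ and with the Cauchy data of $(\hat g,\hat\chi,\hat\tau,\hat\rho,\hat P)$. Then $Z$, $z$ and $X$ vanish on any slab with spacelike slices on which the solution exists. Moreover $(g,\chi,\tau)$ differs from the hatted triple by $O(x^4)$.*

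*Proof.* The hatted fields solve the first two equations of (15) exactly. They solve the remaining three equations up to the errors $\hat z$, $\hat J$ and $\hat E$.

All differences between hatted and unhatted fields are $O(x^2)$. Subtracting the two versions of (15) improves the differences of $g,\chi,\tau$ to $O(x^3)$, and then to $O(x^4)$. In particular $W=O(x^3)$.

Write $r-\hat\rho=x^2r_2+O(x^3)$ and $Q-\hat P=x^2Q_2+O(x^3)$. At $x=0$, equations (16) give

$$2r_2=\hat J,\qquad2Q_2=\hat E-\tfrac13\hat J\,dx^2.$$

Since $\hat\delta\hat P=\frac12d\hat\rho$, we obtain

$$B_0=-x\left(\hat E_{00}+\tfrac16\hat J\right)+O(x^2),\qquad B_i=-x\hat E_{0i}+O(x^2).$$

In case (i) this is $O(x^2)$.

In case (ii) write $\hat Z=x^3\zeta+O(x^4)$, where $\zeta_{0i}=0$. The second identity in (12) gives $\hat Y=-6x^2\zeta_{00}\,dx+O(x^3)$. The third identity and (13) then give, at $x=0$,

$$\hat J=12\zeta_{00},\qquad\hat E=6\zeta-8\zeta_{00}\,dx^2.$$

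So again $B=O(x^2)$, and Lemma 2(a) applies in both cases.

Finally, $Z-\hat Z$, $X-\hat X$ and $\hat Y$ are $O(x^2)$, and

$$Y-\hat Y=2x\hat\tau r_2\,dx+O(x^2).$$

This is $O(x^2)$, because $r_2=0$ in case (i) and $\hat\tau=O(x)$ in case (ii). Lemma 2(b) completes the proof. ∎

### D. Stability analysis

**Theorem 3.** *The set $\mathcal R$ is open. Near any element of $\mathcal R$, the compactified solution and the function $H_\infty$ depend continuously on the Cauchy data.*

*Proof.* Fix a background solution with a regular future. By Lemma 1 and continuity it satisfies $E=J=0$ up to $\mathscr I$. It therefore solves (15)–(16), with $Q=P$, $r=\rho$ and itself as the reference pair.

Extend the reference pair smoothly beyond $\eta=1$, and solve (15)–(16) from $\mathscr I$. This continues the background to $[0,1+\epsilon]\times\Sigma$. The continuation is smooth, because the equations determine all derivatives on $\mathscr I$. By (14) we may choose $\epsilon$ so that $\partial_\eta\tau<0$ for $|\eta-1|\le\epsilon$.

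Now take nearby Cauchy data. Keep the lapse and shift of $\tilde g$ equal to those of the background. The ADM evolution equations and the two wave equations then determine the Taylor series of $(\tilde g,\phi,\sigma)$ at $\eta=0$. Each coefficient depends continuously on the data. The constraints hold initially, so by the contracted Bianchi identity the series solves all of (1) formally.

Take the Taylor polynomial of degree 10 of the corresponding $(g,\chi,\tau)$ and subtract that of the background. Multiply the difference by a fixed cutoff equal to 1 near $\eta=0$, and add it to the background. The resulting triple $(\hat g,\hat\chi,\hat\tau)$ has the given Cauchy data and is close to the background. It satisfies $\hat Z,\hat z,\hat X=O(\eta^9)$. Since $\hat\tau>0$ at $\eta=0$, Lemma 1 gives $\hat E,\hat J=O(\eta^7)$. So Lemma 3(i) applies.

By Cauchy stability, the solution given by that lemma exists on $[0,1+\epsilon]\times\Sigma$, has spacelike slices, and is close to the background. In particular $\tau>0$ for $\eta\le1-\epsilon$, $\tau<0$ at $\eta=1+\epsilon$, and $\partial_\eta\tau<0$ in between. So $\{\tau=0\}$ is the graph of a function $\eta_*$ on $\Sigma$ that is $C^\infty$-close to 1.

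Below this graph we have a solution of (1) with the given data. Replacing $\eta$ by $\eta/\eta_*$ shows that its future is regular. Every step depends continuously on the data. ∎

Theorems 2 and 3, applied in both time directions, give Table I.

**Table I.** Flat FLRW solutions and their small perturbations without symmetry.

| Initial value | FLRW solution | Perturbed solutions |
|---|---|---|
| $\Theta\ge1$ | tends to the line (4) | regular future |
| $-1<\Theta<1$ | bounces from contracting to expanding de Sitter | regular past and future, causally geodesically complete |
| $\Theta\le-1$ | does not tend to (4) | regular past |

### E. Data at infinity

Let $x\ge0$ be the $g$-distance from $\mathscr I$, so that $g=-dx^2+h_x$. For a solution with a regular future, (14) holds and $\nabla^2\tau=0$ on $\mathscr I$. Hence

$$\begin{aligned}h_x&=h+x^2h_2+x^3K+O(x^4),\\ \chi&=\chi_0+x^2\chi_2+x^3\chi_3+O(x^4),\\ \tau&=x+x^3\tau_3+x^4\tau_4+x^5\tau_5+O(x^6).\end{aligned}\tag{18}$$

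Let $D$, $\delta_0$, $\Delta_0$ be the connection and weighted operators of $(h,\chi_0)$ on $\Sigma$. Put

$$A=\mathrm{Ric}(h)-D^2\chi_0,\qquad m=\operatorname{tr}_hh_2+2\chi_2,\qquad f=\operatorname{tr}_hK+2\chi_3.$$

We call $(h,\chi_0,K,f)$ the **data at infinity**.

Consider any triple of the form (18), and let $\kappa=\frac12\partial_xh_x$. The standard formulas are

$$R_{00}=-\partial_x\operatorname{tr}\kappa-|\kappa|^2,\qquad R_{0i}=(\operatorname{div}\kappa-d\operatorname{tr}\kappa)_i,\qquad R_{ij}=\mathrm{Ric}(h_x)+\partial_x\kappa+O(\kappa^2).$$

They give

$$\begin{aligned}-2P_{00}&=-m-3xf+O(x^2),\\ -2P_{ij}&=A+h_2+3xK+O(x^2),\\ -2P_{0i}&=x(\delta_0h_2-dm)+\tfrac32x^2(\delta_0K-df)+O(x^3).\end{aligned}$$

It follows that

$$\begin{aligned}2Z_{ij}&=x(A-h_2)+O(x^3),\\ 2Z_{00}&=x(12\tau_3-m)+3x^2(8\tau_4-f)+O(x^3),\\ 2Z_{0i}&=x^2(6\,d\tau_3+\delta_0h_2-dm)+x^3\left(8\,d\tau_4+\tfrac32\delta_0K-\tfrac32df\right)+O(x^4).\end{aligned}$$

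Similarly,

$$\tau\Delta\chi-2\langle d\tau,d\chi\rangle=x(2\chi_2+\Delta_0\chi_0)+O(x^3).$$

By (8), the conditions $Z,z=O(x^3)$ force

$$h_2=A,\qquad2\chi_2=-\Delta_0\chi_0,\qquad12\tau_3=m,\qquad8\tau_4=f.\tag{19}$$

Conversely, assume (19). The Bianchi identity (9) on $\Sigma$ gives $\delta_0A=\frac12dm$, so the $x^2$ term of $Z_{0i}$ vanishes and $Z,z=O(x^3)$. The $x^3$ term of $Z_{0i}$ vanishes exactly when

$$3\,\delta_0K=df.\tag{20}$$

Finally, $\tau_5$ enters $z$ as $-20\tau_5x^3$, so exactly one choice of $\tau_5$ gives $z=O(x^4)$.

**Theorem 4.** *The data at infinity of every solution with a regular future satisfy (20). Conversely, let $h$ be a Riemannian metric on $\Sigma$, and let $(\chi_0,K,f)$ be smooth and satisfy (20). Then there is a solution with a regular future and these data. It is unique near $\mathscr I$, up to a diffeomorphism fixing $\mathscr I$. In particular, every positive smooth function on every closed 3-manifold occurs as $H_\infty$.*

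*Proof.* Necessity was shown above.

For existence, take the polynomials (18), with coefficients given by the data, by (19) and by the above choice of $\tau_5$. This triple satisfies the hypotheses of Lemma 3(ii). The resulting exact solution has $\tau>0$ for small $x>0$, so it has a regular future. It agrees with the polynomials up to $O(x^4)$, so it has the required data.

For uniqueness, write two solutions with the same data in Gaussian coordinates. By (19) they agree up to $O(x^4)$. Take the first as the reference pair. The push-forward of the second by a map $\Psi$ has $W=0$ exactly when

$$\Box\Psi^a+\hat\Gamma^a_{bc}(\Psi)\langle d\Psi^b,d\Psi^c\rangle+\langle d(\chi-\hat\chi\circ\Psi),d\Psi^a\rangle=0,$$

where the unhatted quantities belong to the second solution. Solve this semilinear wave equation near $\mathscr I$ with the Cauchy data of the identity map. The identity solves it up to $O(x^3)$, so $\Psi=\mathrm{id}+O(x^5)$.

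After this change of coordinates, the two solutions still agree up to $O(x^4)$. They therefore solve the same system (15)–(16) with the same Cauchy data, and they coincide near $\mathscr I$.

For the last claim take $K=0$, $f=0$ and $\chi_0=-\ln(3H_\infty^2)$. ∎

### F. Generic behaviour along the line

**Theorem 5.** *The Cauchy data for which $H_\infty$ is non-constant form an open dense subset of $\mathcal R$. Near any $p\in\mathscr I$ with $dH_\infty(p)\ne0$, the stress-energy tensor $\tilde T$ has non-real eigenvalues, and $\tilde T(k,k)$ takes both signs on every null cone.*

*Proof.* Openness follows from Theorem 3.

For density, take a solution with constant $\chi_0$, so that $3\operatorname{div}K=df$. If $f$ is non-constant, put

$$\psi=f,\qquad b_\varepsilon=\tfrac13\int_0^f(e^{\varepsilon s}-1)\,ds.$$

If $f$ is constant, let $\psi$ be any non-constant smooth function and put $b_\varepsilon=0$. In both cases $3\,db_\varepsilon=(e^{\varepsilon\psi}-1)\,df$. Since $\delta_0K=e^{-\chi_0}\operatorname{div}(e^{\chi_0}K)$, the data

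$$\big(h,\ \chi_0+\varepsilon\psi,\ e^{-\varepsilon\psi}(K+b_\varepsilon h),\ f\big)$$

satisfy (20).

Using a fixed cutoff near $\mathscr I$, change the displayed coefficients in (18) of the original solution to those required by the new data. This gives triples that satisfy Lemma 3(ii) and converge to the original solution as $\varepsilon\to0$.

By Cauchy stability, for small $\varepsilon$ the corresponding exact solutions exist backwards from $\mathscr I$ to $\eta=0$. They are close to the original solution and have $\tau>0$ for $\eta<1$. Their Cauchy data lie in $\mathcal R$ and converge to the original data. For $\varepsilon\ne0$ their $H_\infty$ is non-constant.

Finally, $\tilde T_{ab}$ equals $2\chi_{(a}N_{b)}$ plus a multiple of the metric. Near $p$, the form $d\chi$ is spacelike by (14), while $dN=\frac14d\chi-d\tau/\tau$ is timelike. On the plane spanned by the two gradients, $2\chi_{(a}N_{b)}$ has the $g$-eigenvalues

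$$\langle d\chi,dN\rangle\pm\sqrt{|d\chi|^2|dN|^2},$$

which are not real. For future null $k$ we have $\tilde T(k,k)=2(k\chi)(kN)$. Here $kN$ has a fixed sign, while $k\chi$ takes both signs. ∎

## IV. DISCUSSION

The analysis of [1] is local and homogeneous, and it suggests that the exponential quintom model ends in a phase with a cosmological constant. We have found the exact homogeneous basin of this phase and proved that every solution in the basin is stable without any symmetry. This includes the non-singular bounces, which are stable in both time directions. In this regime the phantom field causes no classical instability.

The neutral direction of the line has a consequence that the homogeneous system cannot show. The gradient of the potential is null in field space, so $\chi$ is a free wave, and the expansion freezes it to a profile $\chi_0$. That profile then acts as a cosmological constant $\Lambda=e^{-\chi_0}$ that depends on position.

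Each observer sees the curvature tend to that of a de Sitter space, but generically different observers see different ones. Riemannian metrics with variable curvature at infinity were studied by Mazzeo [17]; here a Lorentzian analogue arises from generic Cauchy data in $\mathcal R$. The cosmic no-hair property [18] thus holds observer by observer. Its usual form, with a single limiting de Sitter space, fails on an open set of data that comes arbitrarily close to every critical point (4).

The phantom divide also changes its meaning. Where $H_\infty$ varies, the dark energy is eventually of Hawking–Ellis type IV [19] and has no rest frame. It is quintessence-like in some null directions and phantom-like in others, although it approaches a cosmological constant.

The results are classical and assume no further matter. We do not estimate the size of the stable neighbourhoods, and we do not characterize all Cauchy data in $\mathcal R$. We have not treated the power-law potential of [1]. For that potential, the Friedmann constraint reduces the line of critical points at $\phi=\sigma=0$ to the two points $3H_c^2=\mu_0$.
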